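\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\D}{\mathsf D}
\newcommand{\Lo}{\otimes^{\mathbf L}_R}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fmod}{mod}

\begin{document}
\title[Brown--Adams representability over Noetherian rings]{Brown--Adams representability over Noetherian rings is a countability condition}
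\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the derived category of a commutative Noetherian ring $R$ satisfies the representability theorem of Brown and Adams if and only if two conditions hold: every prime $\p$ for which $R_\p$ is not a field is comparable with only countably many primes, and whenever the residue field of $\p$ is uncountable, $R_\p$ is a field, a discrete valuation ring, or a ring of length two. We also determine all commutative Noetherian rings of pure global dimension at most one. If $R$ has countably many maximal ideals, then the first property means that there are countably many perfect complexes up to isomorphism, and the second that there are countably many ideals. For reduced rings the two properties are equivalent.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Adams \cite{Ada} says that every cohomological functor on finite spectra is represented by a spectrum, and that every natural transformation between two such functors comes from a map of spectra. Both assertions make sense in the derived category $\D(R)$ of a ring, with the category $\D^c(R)$ of perfect complexes in the role of finite spectra. When both are true, $\D(R)$ is called a \emph{Brown category} \cite{HoPS}. Neeman \cite{Nee} proved that this is the case for countable rings, and his paper contains an example, due to Keller, where it is not. However, countability of the ring is not necessary: for instance, the derived category of any Dedekind domain is a Brown category \cite{CKN}. This leaves the problem of deciding for which rings Adams' theorem holds.

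The problem has an older counterpart for modules. Recall that a module is \emph{pure-projective} if it is a direct summand of a direct sum of finitely presented modules. The \emph{pure global dimension} of $R$ is the least $n$ such that every module has a pure exact resolution of length $n$ by pure-projective modules, and $R$ is \emph{pure hereditary} if $n\le1$. The commutative rings of pure global dimension zero are the Artinian principal ideal rings. Among the pure hereditary rings are the countable rings, the Dedekind domains, and the one-dimensional Noetherian local domains with countable residue field, while a polynomial ring in two variables over an uncountable field is not pure hereditary; see \cite{GJ,JL} and the list in \cite[(3.8)]{HJ}. Christensen, Keller and Neeman asked how closely representability is tied to the pure global dimension of the ring \cite[Questions Q1 and Q2]{CKN}, and gave the answer for hereditary rings. Further comparison results were obtained recently by Bird \cite{Bir}. As far as we know, neither class of rings has been determined in the commutative Noetherian case.

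In this paper we determine both. Let $R$ be a commutative Noetherian ring and let $k(\p)$ denote the residue field of a prime $\p$. We prove that \emph{$\D(R)$ is a Brown category if and only if the following conditions hold:}
\begin{itemize}
\item[(B1)] \emph{every prime $\p$ for which $R_\p$ is not a field is comparable under inclusion with only countably many primes;}
\item[(B2)] \emph{if $k(\p)$ is uncountable, then $R_\p$ is a field, a discrete valuation ring, or a ring of length two.}
\end{itemize}
Similarly, \emph{$R$ is pure hereditary if and only if the following weaker conditions hold:}
\begin{itemize}
\item[(P1)] \emph{every non-minimal prime is comparable with only countably many primes;}
\item[(P2)] \emph{if $k(\p)$ is uncountable, then $R_\p$ is a principal ideal ring.}
\end{itemize}
There is no restriction on the Krull dimension, the characteristic or the cardinality of $R$, and no hypothesis on the size of the continuum.

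Both problems ask whether all flat functors on a certain category have projective dimension at most one. In Section~\ref{section-functors} we recall this and prove two countability properties of such functors. They are used in Section~\ref{section-necessity} to show that the conditions above are necessary.

In Section~\ref{section-countable} we count finitely generated modules and perfect complexes over rings with countable spectrum. In Section~\ref{section-arbitrary} we pass to an arbitrary spectrum, by cutting it into countable pieces, and complete the proof of the two classifications (Theorem~\ref{main-theorem}).

The final Section~\ref{section-special} treats special classes of rings. In particular, we obtain a converse to Neeman's criterion: over a ring with countably many maximal ideals, Adams' theorem holds exactly when there are countably many isomorphism classes of perfect complexes.

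\section{Flat functors of projective dimension one}\label{section-functors}

Throughout the paper, $R$ is a commutative Noetherian ring, ``countable'' means finite or countably infinite, and $\cC$ stands either for the category $\fmod R$ of finitely generated modules or for $\D^c(R)$. In both cases the $R$-modules $\cC(X,Y)$ are finitely generated. Localizing them at a prime $\p$ produces a category $\cC_\p$, which is equivalent to $\fmod R_\p$ or $\D^c(R_\p)$, respectively.

A \emph{$\cC$-module} is a contravariant additive functor from $\cC$ to abelian groups. Its values are $R$-modules, and expressions like $F_\p$ or $F/\p F$ are understood objectwise. We write $h_C=\cC(-,C)$. A $\cC$-module is \emph{free} if it is a direct sum of such representable functors, and \emph{flat} if it is a direct limit of them. The following facts hold just as they do for modules over a ring; see \cite{Mit} and \cite[Appendix~B]{JL}. A morphism of free modules is injective with flat cokernel if and only if it is \emph{locally split}, i.e., its restriction to every finite subsum is a split monomorphism. A module of projective dimension at most one has a free resolution of length one. A countably presented flat module is the direct limit of a sequence of representable ones, and has projective dimension at most one. Transfinite extensions preserve upper bounds on the projective dimension (Auslander's lemma).

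We say that $\cC$ is \emph{pure hereditary} if $\pd F\le1$ for every flat $\cC$-module $F$. The flat modules over $\fmod R$ are the functors $h_M=\Hom_R(-,M)$, where $M$ is any $R$-module, and exact sequences of them correspond to pure exact sequences of $R$-modules. So the category $\fmod R$ is pure hereditary if and only if the ring $R$ is. The flat modules over $\D^c(R)$ are the cohomological functors, and one has the following criterion.

\begin{thm}[{\cite{Nee}, \cite[Proposition 11.2]{Bel}; see the introduction to \cite{CKN}}]\label{neeman-criterion}
The category $\D(R)$ is a Brown category if and only if\/ $\D^c(R)$ is pure hereditary.
\end{thm}

The next lemma is known (cf.\ \cite{CKN} and \cite[Section~4]{Bir}), and we include its short proof.

\begin{lemma}\label{inheritance}
If $\cC$ is pure hereditary, then so is $\cC_\p$ for every prime $\p$. If $R$ is pure hereditary, then so is $R/I$ for every ideal $I$. If\/ $\D^c(R)$ is pure hereditary, then so is~$R$.
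\end{lemma}

\begin{proof}
An additive functor $\Phi\colon\cC\to\cD$ extends to a colimit-preserving functor $\Phi_!$ from $\cC$-modules to $\cD$-modules with $\Phi_!h_C=h_{\Phi C}$. It preserves locally split morphisms of free modules, hence also flat modules of projective dimension at most one. So it is enough to see that every flat $\cD$-module has the form $\Phi_!F$ with $F$ flat.

For $\Phi\colon\cC\to\cC_\p$, a flat $\cC_\p$-module $F$ is flat over $\cC$, and $\Phi_!F=F_\p=F$. For $\Phi=-\otimes_RR/I$, we have $\Phi_!h_M=h_{M/IM}$. For $\Phi=H^0\colon\D^c(R)\to\fmod R$, we have $\Phi_!F=h_{F(R)}$ for all flat $F$, and $F=\Hom_{\D(R)}(-,M)$ yields $h_M$.
\end{proof}

We now prove the two properties of flat functors that will be needed. The first one replaces the complement of a prime by a countable multiplicative subset.

\begin{prop}\label{countable-denominators}
Let $F$ be a countably presented flat $\cC$-module and $\q$ a prime such that the $\cC$-module $F_\q$ has projective dimension at most one. Then there are a countable multiplicative subset $S\subseteq R\setminus\q$ and a free $\cC$-module $Q'$ such that, for every prime $\p\not\subseteq\q$, the localization map $F/\p F\to S^{-1}(F/\p F)$ factors through $Q'/\p Q'$.
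\end{prop}

\begin{proof}
Choose a free resolution $0\to P\xrightarrow{f}Q\to F_\q\to0$. The pairs of countable subsums $P'\subseteq P$, $Q'\subseteq Q$ with $f(P')\subseteq Q'$ form an $\aleph_1$-directed set, and $F_\q$ is the direct limit of the countably presented modules $G=Q'/f(P')$. It is also the $\aleph_1$-directed limit of the modules $S^{-1}F$, where $S\subseteq R\setminus\q$ is countable. Hence $F\to F_\q$ factors through some $G$, and $G\to F_\q$ factors through some $S^{-1}F$. After enlarging $S$, the composition $F\to G\to S^{-1}F$ is the localization map.

Let $\p\not\subseteq\q$. The map $P/\p P\to Q/\p Q$ is injective because $f$ is locally split, and surjective because $\p F_\q=F_\q$. Its inverse, followed by the projection onto $P'/\p P'$, restricts to a left inverse of $P'/\p P'\to Q'/\p Q'$. Thus $G/\p G$ is a direct summand of $Q'/\p Q'$.
\end{proof}

The second property is specific to Artinian rings. For torsion-free modules over a valuation domain there is a similar result of Bazzoni and Fuchs \cite{BF}.

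\begin{prop}\label{artinian-purification}
Let $R$ be Artinian and $F$ a flat $\cC$-module with $\pd F\le1$. Then every element $z\in F(C)$ belongs to a countably presented flat submodule $G\subseteq F$ such that $F/G$ is flat.
\end{prop}

\begin{proof}
Choose a free resolution $0\to P\xrightarrow{f}Q\to F\to0$, where the summands of $P$ and $Q$ are indexed by disjoint sets $I$ and $J$. For $N\subseteq I\cup J$, let $P_N$ and $Q_N$ be the subsums indexed by $N\cap I$ and $N\cap J$. For a finite set $X\subseteq I$, let $\supp X\subseteq J$ be the least set with $f(P_X)\subseteq Q_{\supp X}$; it is finite.

Fix a finite set $Y\subseteq J$ and write $Q_Y=h_B$. For a finite set $X\subseteq I$, put $X^Y=X\cup(\supp X\setminus Y)$, and call $X$ \emph{$Y$-singular} if the component $P_X\to Q_{\supp X\setminus Y}$ of $f$ is not a split monomorphism. We claim that if $X_1,\dots,X_n$ are $Y$-singular and the sets $X_i^Y$ are pairwise disjoint, then $n$ is at most the length of the $R$-module $\End(B)$.

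Indeed, the restriction of $f$ to $P_{X_i}$ is given by a morphism $(u_i,v_i)\colon A_i\to B\oplus B_i$ in $\cC$, where $v_i$ is not a split monomorphism. Since the sets are disjoint and $f$ is locally split, the resulting morphism $\bigoplus_iA_i\to B\oplus\bigoplus_iB_i$ is a split monomorphism. So there are $r_i\colon B\to A_i$ and $s_{ij}\colon B_j\to A_i$ with
\[ r_iu_i+s_{ii}v_i=1,\qquad r_iu_j+s_{ij}v_j=0\quad(i\ne j). \]
Put $M_i=\cC(A_i,B)/\cC(B_i,B)v_i$. The class of $u_i$ in $M_i$ is nonzero, since $u_i=wv_i$ would imply $(r_iw+s_{ii})v_i=1$. The map $\End(B)\to\bigoplus_iM_i$ given by $e\mapsto(eu_i)_i$ is surjective: for $w\in\cC(A_i,B)$, it takes $wr_i$ to the class of $w$ in the $i$-th summand. This proves the claim.

For every $Y$, choose a maximal family $X_1,\dots,X_n$ as in the claim, and let $\varphi(Y)$ be the finite set $\bigcup_iX_i^Y$. There is a countable set $N\subseteq I\cup J$ such that $z$ comes from $Q_N(C)$, that $f(P_N)\subseteq Q_N$, and that $\varphi(Y)\subseteq N$ for all finite $Y\subseteq N\cap J$. Let $X\subseteq I\setminus N$ be finite and put $Y=N\cap\supp X$. Then $X^Y$ is disjoint from $N$, hence from $\varphi(Y)$, so by maximality $X$ is not $Y$-singular. This shows that the induced morphism $P/P_N\to Q/Q_N$ is locally split. By the snake lemma, $G=Q_N/f(P_N)$ embeds into $F$ with flat cokernel. As $F$ is flat, so is $G$.
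\end{proof}

\section{Rings with many primes or large residue fields}\label{section-necessity}

In this section we show that the four conditions from the introduction are necessary. Those concerning the spectrum follow from Proposition~\ref{countable-denominators}, and those concerning the residue fields from Proposition~\ref{artinian-purification}.

Our first result is close to two classical theorems on domains whose field of fractions $Q$ has projective dimension one: $Q$ is countably generated if the domain is local \cite{Kap}, and in general its quotient by the domain is a direct sum of countably generated modules \cite{Lee}.

\begin{prop}\label{P1-necessary}
A pure hereditary ring $R$ satisfies \textup{(P1)}.
\end{prop}

\begin{proof}
Let $\q$ be a prime and $s\in R\setminus\q$. We first show that the set $V(\q,s)$ of primes $\p\supsetneq\q$ with $\p+sR\ne R$ is countable. Apply Proposition~\ref{countable-denominators} to $\cC=\fmod R$ and $F=h_{R[1/s]}$; we may assume that the resulting set $S$ contains $s$.

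Let $\p\in V(\q,s)$, and let $\m$ be a maximal ideal containing $\p$ and $s$. Evaluating at $R$ and localizing at $\m$, we see that the map $(R/\p)_\m[1/s]\to S^{-1}(R/\p)_\m$ factors through a direct sum of finitely generated $R_\m$-modules. By Krull's intersection theorem, no nonzero element of such a sum is divisible by all powers of $s$. Hence $1=0$ in $S^{-1}(R/\p)_\m$, which means that $\p$ meets $S$.

The members of $V(\q,s)$ of height one over $\q$ are therefore minimal over the ideals $\q+tR$, $t\in S$, and there are countably many of them. By the principal ideal theorem, any $\p\in V(\q,s)$ is the sum of the primes of height one over $\q$ that it contains. These belong to $V(\q,s)$, and finitely many of them suffice. So $V(\q,s)$ is countable.

Now let $\p$ be a non-minimal prime. For every minimal prime $\q\subseteq\p$, choose $s_\q\in\p\setminus\q$. Each non-minimal prime comparable with $\p$ lies in one of the finitely many sets $V(\q,s_\q)$.
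\end{proof}

\begin{prop}\label{B1-necessary}
If\/ $\D^c(R)$ is pure hereditary, then $R$ satisfies \textup{(B1)}.
\end{prop}

\begin{proof}
Condition (P1) holds by Lemma~\ref{inheritance} and Proposition~\ref{P1-necessary}. It remains to show that a minimal prime $\q$ for which $R_\q$ is not a field is contained in only countably many primes. Choose a resolution $L$ of $R/\q$ by finitely generated free modules, with $L_0=R$. Let $L_{\le n}$ be its subcomplex in homological degrees at most $n$, and $\varepsilon_n\colon L_{\le n}\to R/\q$ the augmentation. The functor
\[ F=\Hom_{\D(R)}(-,R/\q)=\varinjlim\nolimits_n h_{L_{\le n}} \]
is a countably presented flat module over $\D^c(R)$. Let $S$ be given by Proposition~\ref{countable-denominators}.

Suppose that some maximal ideal $\m\supsetneq\q$ is disjoint from $S$. Then $S^{-1}(F/\m F)=F/\m F$, so $F/\m F$ is a direct summand of the reduction of a free module. Consequently, it has an endomorphism which fixes the class of $\varepsilon_0$ and factors through some $h_C/\m h_C$, hence through $h_{L_{\le n}}/\m h_{L_{\le n}}$ for some $n$. This endomorphism takes the class of $\varepsilon_{n+1}$ to the class of $\varepsilon_nu$ for a morphism $u\colon L_{\le n+1}\to L_{\le n}$.

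A morphism $L_{\le n+1}\to R/\q$ is determined by its effect on $H_0$, so $\varepsilon_nu=t\varepsilon_{n+1}$ for some $t\in R$. Restricting to $L_0$, we get $t\equiv1$ modulo $\m$; in particular, $t\notin\q$. Now apply the functor $H_{n+1}(-\Lo k(\q))$. It vanishes on $L_{\le n}$ and turns $t\varepsilon_{n+1}$ into a surjection onto $\Tor_{n+1}^{R_\q}(k(\q),k(\q))$. So this group is zero, and the Artinian ring $R_\q$ is regular, i.e., a field. This is a contradiction.

Thus every maximal ideal $\m\supsetneq\q$ contains a prime minimal over $\q+tR$ for some $t\in S$. There are countably many such primes, and none of them is minimal in $R$. By (P1), there are countably many such $\m$, and each contains countably many primes.
\end{proof}

For algebras over a field, the next proposition reflects the fact that the Kronecker algebra over an uncountable field is not pure hereditary \cite{BBL}.

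\begin{prop}\label{P2-necessary}
A pure hereditary ring $R$ satisfies \textup{(P2)}.
\end{prop}

\begin{proof}
Suppose that $k=k(\p)$ is uncountable and $R_\p$ is not a principal ideal ring. Then $\p R_\p$ is not principal, so $R_\p$ has a quotient $\Lambda$ whose maximal ideal has square zero and has a $k$-basis of two elements $x$, $y$. By Lemma~\ref{inheritance}, $\Lambda$ is pure hereditary.

For $B\subseteq k$, let $M_B$ be the $\Lambda$-module with generators $z$ and $w_\lambda$ and relations $(x-\lambda y)w_\lambda=z$, where $\lambda\in B$. By Proposition~\ref{artinian-purification}, the element $z\in M_k$ lies in a countably presented pure submodule $N$. Since $M_k$ is the $\aleph_1$-directed limit of the modules $M_B$ with $B$ countable, there are a countable $B$ and a homomorphism $N\to M_B$ taking $z$ to $z$.

Pick $\mu\in k\setminus B$. There is a homomorphism $M_B\to\Lambda/(x-\mu y)$ taking $z$ to the nonzero class of $y$, and $w_\lambda$ to any lift of $(\mu-\lambda)^{-1}$. Hence $z\notin(x-\mu y)N$. But $z\in(x-\mu y)M_k$, contradicting the purity of $N$.
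\end{proof}

To obtain (B2) we have to exclude Artinian principal ideal rings of length at least three. Over an algebraically closed field $k$, the algebra $k[x]/(x^n)$ with $n\ge3$ is known to be derived wild \cite{BDF}. Our rings need not contain a field, so we use an explicit family of complexes.

\begin{lemma}\label{family}
Let $\Lambda$ be a local Artinian principal ideal ring of length $n\ge3$ with residue field $k$. Then there are morphisms $j_\lambda\colon C\to X_\lambda$ in $\D^c(\Lambda)$, indexed by $\lambda\in k$, such that no $j_\mu$ is a finite sum of morphisms of the form $hj_\lambda$ with $\lambda\ne\mu$.
\end{lemma}

\begin{proof}
Let $\pi$ generate the maximal ideal and put $\sigma=\pi^{n-1}$. Then $\sigma\ne0$, $\sigma\pi=0$ and $\sigma\in\pi^2\Lambda$. Consider the graded free module $X$ of rank $12$, with the differential $\partial$, which is the direct sum of the four complexes
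\begin{gather*}
a_0\xrightarrow{\ \sigma\ }a_1\xrightarrow{\ \pi\ }a_2,\qquad
b_1\xrightarrow{\ \sigma\ }b_2\xrightarrow{\ \pi\ }b_3\xrightarrow{\ \sigma\ }b_4,\\
c_2\xrightarrow{\ \pi\ }c_3,\qquad
e_3\xrightarrow{\ \pi\ }e_4\xrightarrow{\ \sigma\ }e_5.
\end{gather*}
Here each letter is a basis element, its subscript is its degree, and $\partial a_0=\sigma a_1$, etc. Identify $k$ with a set of representatives in $\Lambda$. Let $N_\lambda$ be the endomorphism of $X$ with
\[ N_\lambda a_1=b_2+c_2,\qquad N_\lambda b_2=e_3,\qquad N_\lambda c_2=\lambda e_3, \]
which vanishes on the other basis elements. Since $\sigma\pi=0$, the map $d_\lambda=\partial+\sigma N_\lambda$ has square zero. Put $X_\lambda=(X,d_\lambda)$, and let $j_\lambda$ be the inclusion of the subcomplex $C$ spanned by $e_3$, $e_4$, $e_5$.

Let $h\colon X_\lambda\to X_\mu$ be a chain map with $\lambda\ne\mu$. For basis elements $v$, $w$, denote by $[w,v]\in k$ the residue of the coefficient of $w$ in $h(v)$. We are going to show that $[e_3,e_3]=0$. This suffices, because the corresponding coefficient of $j_\mu$ is $1$, and homotopic maps $C\to X_\mu$ agree modulo $\pi$.

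Write $h(b_1)=ra_1+sb_1$. The coefficient of $a_2$ in the equation $\sigma h(b_2)=d_\mu h(b_1)$ shows that $r\pi\in\sigma\Lambda$, so $r\in\pi\Lambda$ and $r\sigma=0$. The coefficient of $c_2$ then gives $[c_2,b_2]=0$. Next, the coefficient of $b_4$ in $d_\mu h(c_3)=0$ gives $[b_3,c_3]=0$. The coefficient of $b_3$ in $hd_\lambda(c_2)=d_\mu h(c_2)$, taken modulo $\pi^2$, gives $[b_2,c_2]=[b_3,c_3]$. Thus
\begin{equation}\label{off-diagonal}
[c_2,b_2]=[b_2,c_2]=0.
\end{equation}

We have $h\partial-\partial h=\sigma(N_\mu h-hN_\lambda)$. Multiply this by any endomorphism $g$ of the module $X$ that commutes with $\partial$, and take the ordinary trace. The left-hand side contributes zero, so
\[ \tr(hgN_\mu)\equiv\tr(hN_\lambda g)\pmod{\pi}. \]
We use the four endomorphisms $g$ given respectively by $b_i\mapsto a_{i-1}$, by $c_i\mapsto a_{i-1}$, by $e_i\mapsto b_{i-1}$, and by $e_i\mapsto c_{i-1}$. In each case the other basis elements go to zero, and undefined symbols are read as zero. All four commute with $\partial$, and they yield
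\begin{align*}
[a_1,a_1]&=[b_2,b_2]+[b_2,c_2], & [b_2,b_2]+\mu[c_2,b_2]&=[e_3,e_3],\\
[a_1,a_1]&=[c_2,b_2]+[c_2,c_2], & [b_2,c_2]+\mu[c_2,c_2]&=\lambda[e_3,e_3].
\end{align*}
In view of \eqref{off-diagonal}, the four diagonal coefficients are equal and $(\mu-\lambda)[e_3,e_3]=0$.
\end{proof}

\begin{prop}\label{B2-necessary}
If\/ $\D^c(R)$ is pure hereditary, then $R$ satisfies \textup{(B2)}.
\end{prop}

\begin{proof}
Let $k(\p)$ be uncountable. By Lemma~\ref{inheritance} and Proposition~\ref{P2-necessary}, $\Lambda=R_\p$ is a principal ideal ring and $\D^c(\Lambda)$ is pure hereditary. Suppose that $\Lambda$ is Artinian of length at least three.

We claim that every submodule $K$ of a representable $\D^c(\Lambda)$-module $h_C$ is countably generated. Embed $h_C/K$ into an injective module $F$. The Yoneda functor takes triangles to exact sequences, so $F$ is cohomological, i.e., flat. By Proposition~\ref{artinian-purification}, the image of $h_C$ lies in a submodule of $F$ which is the direct limit of a sequence $h_{C_0}\to h_{C_1}\to\cdots$. We may assume that the map from $h_C$ comes from a morphism $C\to C_0$. Then $K$ is the union of the kernels of the maps $h_C\to h_{C_i}$. Completing $C\to C_i$ to a triangle shows that each kernel is generated by one element, which proves the claim.

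Now apply the duality $(-)^*=\Hom_\Lambda(-,\Lambda)$ of $\D^c(\Lambda)$ to the morphisms from Lemma~\ref{family}. The submodule of $h_{C^*}$ generated by all the $j_\lambda^*$ is generated by countably many of them. As $k(\p)$ is uncountable, this contradicts the lemma.
\end{proof}

\section{Rings with countable spectrum}\label{section-countable}

In this section $R$ has countable spectrum and satisfies (P2). Such a ring can be uncountable, but we will see that it has few finitely generated modules.

Call a prime \emph{large} if its residue field is uncountable. Every prime contained in a large prime is large. The localization at a large prime is an Artinian principal ideal ring or a discrete valuation ring. A finitely generated module that vanishes at all large primes is countable, because it has a finite filtration by modules $R/\p$ with $\p$ not large. We say that a short exact sequence, or a triangle in $\D^b(\fmod R)$, is \emph{admissible} if it splits after localization at every large prime.

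\begin{lemma}\label{admissible}
Given $A$, $B\in\D^b(\fmod R)$, there are only countably many objects $X$, up to isomorphism, that fit into an admissible triangle $B\to X\to A\to B[1]$.
\end{lemma}

\begin{proof}
The $R$-module $\Hom(A,B[1])$ is finitely generated, and its formation commutes with localization. The morphisms that vanish at all large primes form a submodule which vanishes at all large primes. Hence this submodule is countable.
\end{proof}

\begin{prop}\label{few-modules}
A ring with countable spectrum satisfying \textup{(P2)} has only countably many finitely generated modules up to isomorphism.
\end{prop}

\begin{proof}
First we count the ideals. If $\p$ is large, the $\p$-primary ideals are contractions of powers of $\p R_\p$. Otherwise, they come from ideals of the countable Noetherian rings $R/\p^n$. By primary decomposition, $R$ has countably many ideals.

Let $\mathcal K$ be the closure, under isomorphisms and admissible extensions, of the set of modules $I/J$, where $J\subseteq I$ are ideals. By Lemma~\ref{admissible}, $\mathcal K$ has countably many isomorphism classes. We show that every finitely generated module $X$ belongs to $\mathcal K$, by induction on
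\[ \ell(X)=\sum\nolimits_{\p\text{ large}}\operatorname{length}_{R_\p}H^0_{\p}(X_\p). \]
Only associated primes of $X$ contribute to this sum, so it is finite. It is additive on admissible sequences.

If $X$ vanishes at all large primes, a prime filtration shows that $X\in\mathcal K$. Otherwise, some minimal prime $\q$ of the support of $X$ is large. The $R_\q$-module $X_\q$ has finite length, so it has a nonzero cyclic direct summand $U=(R/J)_\q$, where $J$ is $\q$-primary. Let $A$ be the image of the composition $X\to X_\q\to U$. Clearing denominators shows that $A\cong I/J$ for an ideal $I$. Also $A_\q=U$, so $\ell(A)>0$.

The surjection $X\to A$ splits at every large prime $\p$. This is clear for $\p=\q$, and $A_\p=0$ when $\p\not\supseteq\q$. If $\p\supsetneq\q$, then $R_\p$ is a discrete valuation ring with field of fractions $R_\q=U$, so $A_\p$ is free. Consequently, the kernel $B$ of $X\to A$ satisfies $\ell(B)<\ell(X)$. By induction $B\in\mathcal K$, and therefore $X\in\mathcal K$.
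\end{proof}

\begin{prop}\label{few-complexes}
A ring with countable spectrum satisfying \textup{(B2)} has only countably many perfect complexes up to isomorphism in the derived category.
\end{prop}

\begin{proof}
Let $\q_1,\dots,\q_r$ be the large primes at which $R$ has length two. They are minimal, and none of them is contained in another large prime. At all other large primes the ring is hereditary. So if $A\in\D^b(\fmod R)$ vanishes at every $\q_i$, then the truncation triangles
\[ \tau_{<n}A\to\tau_{\le n}A\to H^n(A)[-n]\to(\tau_{<n}A)[1] \]
are admissible. By Proposition~\ref{few-modules} and Lemma~\ref{admissible}, there are countably many such objects $A$.

Over a local ring of length two with maximal ideal $(\pi)$, the differentials of a minimal complex of free modules are $\pi$ times matrices over the residue field. Thus a minimal perfect complex is determined by a finite sequence of linear maps between finite-dimensional vector spaces, and such a sequence is determined up to isomorphism by the dimensions of the spaces and the ranks of all compositions. Hence $\D^c(R_{\q_i})$ has countably many isomorphism classes. For each class, choose a bounded complex of finitely generated $R_{\q_i}$-modules representing it, and a subcomplex of finitely generated $R$-modules which spans it. The latter is annihilated by a power of $\q_i$, so it vanishes at all large primes other than $\q_i$.

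Now let $X$ be a perfect complex, and let $B_i$ be the complex chosen for the class of $X_{\q_i}$. As $\Hom$ commutes with localization, there is a morphism $B_1\oplus\dots\oplus B_r\to X$ which is invertible at every $\q_i$. Its cone $A$ vanishes at every $\q_i$, and its source vanishes at the remaining large primes, so the resulting triangle is admissible. There are countably many possibilities for the $B_i$ and for $A$, and Lemma~\ref{admissible} finishes the proof.
\end{proof}

\section{Rings with arbitrary spectrum}\label{section-arbitrary}

The conditions (B1) and (P1) allow an uncountable spectrum, but they say that it falls into countable pieces once some minimal primes are removed. We use local cohomology to deal with one piece at a time.

For a specialization closed subset $W\subseteq\Spec R$, let $\Gamma_W$ be the functor of elements with support in $W$, and put $E_W=\mathbf R\Gamma_W(R)\in\D(R)$. We need three standard facts; see, e.g., \cite{Lip}. The complex $E_W$ vanishes at all primes outside $W$. If $W$ is a disjoint union of specialization closed subsets $W_i$, then $\Gamma_W=\bigoplus_i\Gamma_{W_i}$, and hence $E_W=\bigoplus_iE_{W_i}$. If $W$ consists of the primes meeting a multiplicative subset $S$, then there is a triangle $E_W\to R\to S^{-1}R\to E_W[1]$.

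For a complex $G$ of $R$-modules or of $\cC$-modules, we write $\pd G\le n$ if, in the derived category, $\Hom(G,Y[i])=0$ for all modules $Y$ and all $i>n$. This property is preserved by direct sums, direct summands and extensions.

Fix a set $Z\subseteq\Spec R$ containing all the non-minimal primes, and \emph{assume that each member of $Z$ is comparable with only countably many primes}. The classes of the equivalence relation on $Z$ generated by inclusion will be called \emph{blocks}. Every block is countable and specialization closed. Let $S_0$ be the complement of the union of the finitely many primes outside $Z$. By prime avoidance, $Z$ is the set of primes meeting $S_0$, and
\[ T=S_0^{-1}R=\prod\nolimits_{\q\notin Z}R_\q. \]
So there is a triangle, with $W$ ranging over the blocks,
\begin{equation}\label{block-triangle}
\bigoplus\nolimits_WE_W\longrightarrow R\longrightarrow T\longrightarrow\bigoplus\nolimits_WE_W[1].
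\end{equation}

\begin{lemma}\label{block-projective}
For every block $W$, the object $E_W$ is a direct summand in $\D(R)$ of a complex of projective modules concentrated in cohomological degrees $0$ and $1$. Moreover, $\pd_RT\le1$.
\end{lemma}

\begin{proof}
Choose a countable multiplicative subset $S\subseteq S_0$ meeting every prime in $W$. The set $V$ of primes meeting $S$ is the disjoint union of $W$ and its intersections with the other blocks, so $E_W$ is a direct summand of $E_V$. The flat module $S^{-1}R$ is countably presented. Hence it has a projective resolution $0\to P_1\to R\oplus P_0\to S^{-1}R\to0$ in which $R$ maps to $S^{-1}R$ canonically, and $E_V$ is isomorphic to the complex $P_1\to P_0$ in degrees $0$ and $1$. In particular $\pd E_W\le0$, and the last assertion follows from \eqref{block-triangle}.
\end{proof}

\begin{lemma}\label{block-algebra}
Let $W$ be a block and $U=W\cup(\Spec R\setminus Z)$. There is a flat commutative $R$-algebra $A$ such that $A\otimes_RA=A$, that $A_\p=R_\p$ for all $\p\in U$, and that every $A$-module vanishing at all primes of $U$ is zero.
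\end{lemma}

\begin{proof}
Let $A$ be the cone of $E_{Z\setminus W}\to R$. For $\p\in U$, we have $A_\p=R_\p$. For $\p\notin U$, the complex $E_W$ vanishes at $\p$, so $A_\p=T_\p$ by \eqref{block-triangle}. Thus $A$ is a module, and each of the maps $R_\p\to A_\p$ is a localization. It follows that $A$ is flat, that the induced map $A\to A\otimes_RA$ is bijective, and that its inverse makes $A$ a commutative $R$-algebra; all of this can be checked locally. Finally, let $M$ be an $A$-module and $\p\notin U$. Then $M_\p$ is a $T_\p$-module, so it is the product of the modules $M_\q$ with $\q\subseteq\p$ and $\q\notin Z$. These primes $\q$ belong to $U$.
\end{proof}

Denote by $\cC_A$ the category with the same objects as $\cC$ and with the morphism modules $A\otimes_R\cC(X,Y)$. Since $A$ is flat and $A\otimes_RA=A$, a $\cC_A$-module is flat if and only if it is flat over $\cC$. In the next proof, purity is achieved by closing off at one prime at a time, as it is for flat modules over a ring in \cite[Lemma~3.5 and Theorem~3.8]{HPS}.

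\begin{lemma}\label{block-hereditary}
Assume that $\cC_\p$ has countably many isomorphism classes for every prime $\p$, and let $A$ be as in Lemma~\ref{block-algebra}. Then every flat $\cC_A$-module has projective dimension at most one over $\cC_A$.
\end{lemma}

\begin{proof}
For $X\in\cC$ and a flat $\cC$-module $F$, put $t_X(F)=F(R)\otimes_RX$ if $\cC=\fmod R$, and $t_X(F)=F(X)$ if $\cC=\D^c(R)$. If a morphism of flat modules $G\to F$ induces injections $t_X(G)\to t_X(F)$ for all $X$, then it is injective with flat cokernel. In the first case this is the definition of purity. In the second, it holds because the quotient of a cohomological functor by a cohomological subfunctor is cohomological.

The functor $t_X(-)_\p$ depends only on the isomorphism class of $X$ in $\cC_\p$. So for a morphism of flat $\cC_A$-modules it is enough, by Lemma~\ref{block-algebra}, to check injectivity on a fixed countable set $\mathcal T$ of functors $t_X(-)_\p$ with $\p\in U$. Each of them commutes with direct limits and takes representable $\cC_A$-modules to finitely generated $R_\p$-modules.

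Let $F$ be a nonzero flat $\cC_A$-module, written as the direct limit of representable modules over a directed set $I$. For a directed subset $J\subseteq I$, let $F_J$ be the direct limit over $J$. Suppose that $J$ is countable. For $t\in\mathcal T$, the kernel of $t(F_J)\to t(F)$ is then a countably generated module over the Noetherian ring $R_\p$. Hence there is a countable directed set $J'\supseteq J$ such that all these kernels are mapped to zero in $t(F_{J'})$. Start from a set $J$ for which $F_J\to F$ is nonzero, and let $K$ be the union of the chain $J\subseteq J'\subseteq J''\subseteq\cdots$. Then $t(F_K)\to t(F)$ is injective for all $t\in\mathcal T$. So $F_K$ is a nonzero countably presented flat submodule of $F$ with flat quotient.

Apply the same construction to the quotient and continue transfinitely; the quotients at limit steps are direct limits of flat modules, hence flat. This presents $F$ as a transfinite extension of countably presented flat modules, and Auslander's lemma applies.
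\end{proof}

\begin{prop}\label{gluing}
Let $Z$ be as above. Assume that $\cC_\p$ has countably many isomorphism classes for every prime $\p$, and that all flat $\cC_\q$-modules are projective for $\q\notin Z$. Then $\cC$ is pure hereditary.
\end{prop}

\begin{proof}
Let $F$ be a flat $\cC$-module. Tensoring \eqref{block-triangle} with $F$, we see that it suffices to prove $\pd(T\otimes_RF)\le1$ and $\pd(E_W\Lo F)\le1$ for every block $W$.

By assumption, $T\otimes_RF=\bigoplus_{\q\notin Z}F_\q$ is a direct summand of $T\otimes_RP$ for a free $\cC$-module $P$. The flat $R$-module $T$ has a projective resolution of length one by Lemma~\ref{block-projective}. Tensoring it with $P$ gives a projective resolution of $T\otimes_RP$ of length one.

Let $W$ be a block and $A$ the corresponding algebra. The morphism $E_W\to E_W\otimes_RA$ is invertible, because $A_\p=R_\p$ for $\p\in W$ and both sides vanish at all other primes. So for every free $\cC$-module $P$, Lemma~\ref{block-projective} gives
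\[ \pd\bigl(E_W\Lo(A\otimes_RP)\bigr)=\pd(E_W\Lo P)\le0. \]
By Lemma~\ref{block-hereditary}, the $\cC_A$-module $A\otimes_RF$ has a resolution of length one by modules of the form $A\otimes_RP$. Therefore $E_W\Lo F\cong E_W\Lo(A\otimes_RF)$ satisfies $\pd\le1$.
\end{proof}

The two classifications now follow.

\begin{thm}\label{main-theorem}
Let $R$ be a commutative Noetherian ring.
\begin{enumerate}
\item The category $\D(R)$ is a Brown category if and only if $R$ satisfies \textup{(B1)} and \textup{(B2)}.
\item The pure global dimension of $R$ is at most one if and only if $R$ satisfies \textup{(P1)} and \textup{(P2)}.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem~\ref{neeman-criterion}, the question is whether $\cC=\D^c(R)$ is pure hereditary. The conditions are necessary by Propositions~\ref{B1-necessary} and~\ref{B2-necessary}. Conversely, assume that they hold, and let $Z$ be the set of primes $\p$ for which $R_\p$ is not a field. It satisfies our standing assumption by (B1). Every ring $R_\p$ has countable spectrum and satisfies (B2), so $\cC_\p$ has countably many isomorphism classes by Proposition~\ref{few-complexes}. For $\q\notin Z$, the $\cC_\q$-modules are graded vector spaces, hence projective. Proposition~\ref{gluing} applies.

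(2) The conditions are necessary by Propositions~\ref{P1-necessary} and~\ref{P2-necessary}. Assume that they hold, put $\cC=\fmod R$, and let $Z$ be the set of primes $\p$ for which $R_\p$ is not an Artinian principal ideal ring. If $\p\in Z$ is minimal, then $R/\p$ is countable by (P2), so only countably many primes contain $\p$. Together with (P1), this gives the standing assumption on $Z$. Each $\cC_\p$ has countably many isomorphism classes by Proposition~\ref{few-modules}. For $\q\notin Z$, every $R_\q$-module is a direct sum of cyclic modules, so all flat $\cC_\q$-modules are projective. Proposition~\ref{gluing} applies again.
\end{proof}

\section{Semilocal, reduced and complete rings}\label{section-special}

Neeman's criterion requires $\D^c(R)$ to have countably many objects and countably many morphisms. For semilocal rings, and somewhat more generally, the condition on the objects alone is both necessary and sufficient.

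\begin{cor}\label{semilocal}
Let $R$ have countably many maximal ideals.
\begin{enumerate}
\item The category $\D(R)$ is a Brown category if and only if\/ $\D^c(R)$ has countably many isomorphism classes.
\item The ring $R$ is pure hereditary if and only if it has countably many ideals, if and only if $\fmod R$ has countably many isomorphism classes.
\end{enumerate}
\end{cor}

\begin{proof}
For such a ring, each of the conditions (B1) and (P1) says that the spectrum is countable. So if $\cC$ is pure hereditary, it has countably many isomorphism classes by Theorem~\ref{main-theorem} and Propositions~\ref{few-modules} and~\ref{few-complexes}.

Conversely, suppose that $\D^c(R)$ has countably many isomorphism classes. Every closed subset of $\Spec R$ is the support of a Koszul complex, so the spectrum is countable, and Proposition~\ref{gluing} applies with $Z=\Spec R$. This proves (1).

If $\fmod R$ has countably many isomorphism classes, then $R$ has countably many ideals, as these are the annihilators of cyclic modules. A ring with countably many ideals clearly satisfies (P1). It also satisfies (P2), since a vector space $\p R_\p/\p^2R_\p$ of dimension at least two over an uncountable field has uncountably many subspaces. This proves (2).
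\end{proof}

\begin{cor}
If $R$ is reduced, then $\D(R)$ is a Brown category if and only if $R$ is pure hereditary.
\end{cor}

\begin{proof}
The localization at any minimal prime is a field. So (B1) coincides with (P1), and (B2) with (P2).
\end{proof}

\begin{cor}
If $R$ contains an uncountable field, then $\D(R)$ is a Brown category if and only if $R$ is a finite product of fields, Dedekind domains and local rings of length two.
\end{cor}

\begin{proof}
All residue fields are uncountable. Hence (B2) forces the irreducible components of $\Spec R$ to be disjoint and the corresponding factors of $R$ to be of the listed types. Conversely, such a product satisfies both (B1) and (B2).
\end{proof}

\begin{cor}\label{complete}
Let $R$ be a complete local ring with countable residue field. Then $\D(R)$ is a Brown category if and only if\/ $\dim R\le1$ and $R_\q$ has length at most two for every non-maximal prime $\q$. The ring $R$ is pure hereditary if and only if\/ $\dim R\le1$ and all these rings $R_\q$ are principal ideal rings.
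\end{cor}

\begin{proof}
If $\dim R\ge2$, the maximal ideal is the union of the primes of height at most one. Complete local rings satisfy prime avoidance for countable unions \cite{SV}, so the spectrum is uncountable and (P1) fails. If $\dim R\le1$, the spectrum is finite. A complete local domain which is not a field is uncountable, so the primes with uncountable residue field are exactly the non-maximal ones. It remains to apply Theorem~\ref{main-theorem}.
\end{proof}

\begin{exmpl}
Let $\Z_p$ be the ring of $p$-adic integers. The ring $\Z_p[x]/(x^n)$ is pure hereditary for every $n\ge1$, but its derived category is a Brown category only for $n\le2$. Adams' theorem holds over every reduced commutative module-finite $\Z_p$-algebra, such as the group ring of a finite abelian group. It fails over $\mathbb F_p[[x,y]]$ and over the Iwasawa algebra $\Z_p[[x]]$, although both rings satisfy (B2).
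\end{exmpl}

\begin{remark}
A ring of cardinality at most $\aleph_1$ has pure global dimension at most two \cite{GJ,JL}. So Theorem~\ref{main-theorem} computes the pure global dimension of every commutative Noetherian ring of this size. It is zero for the Artinian principal ideal rings, one for the other rings satisfying (P1) and (P2), and two in all remaining cases.
\end{remark}

\begin{thebibliography}{HoPS}

\bibitem[Ada]{Ada}
J.~F. Adams, \emph{A variant of E.~H. Brown's representability theorem}, Topology \textbf{10} (1971), 185--198.

\bibitem[BBL]{BBL}
D. Baer, H. Brune, H. Lenzing, \emph{A homological approach to representations of algebras II: tame hereditary algebras}, J. Pure Appl. Algebra \textbf{26} (1982), 141--153.

\bibitem[BF]{BF}
S. Bazzoni, L. Fuchs, \emph{On modules of finite projective dimension over valuation domains}, in: Abelian Groups and Modules (Udine, 1984), CISM Courses and Lectures 287, Springer, 1984.

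\bibitem[BDF]{BDF}
V. Bekkert, Yu. Drozd, V. Futorny, \emph{Derived tame local and two-point algebras}, J. Algebra \textbf{322} (2009), 2433--2448.

\bibitem[Bel]{Bel}
A. Beligiannis, \emph{Relative homological algebra and purity in triangulated categories}, J. Algebra \textbf{227} (2000), 268--361.

\bibitem[Bir]{Bir}
I. Bird, \emph{Definable functors and Brown--Adams representability}, preprint (2026), arXiv:2601.09443.

\bibitem[CKN]{CKN}
J.~D. Christensen, B. Keller, A. Neeman, \emph{Failure of Brown representability in derived categories}, Topology \textbf{40} (2001), 1339--1361.

\bibitem[GJ]{GJ}
L. Gruson, C.~U. Jensen, \emph{Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$}, in: Lecture Notes in Math. 867, Springer, 1981, 234--294.

\bibitem[HJ]{HJ}
H. Holm, P. J{\o}rgensen, \emph{Compactly generated homotopy categories}, Homology Homotopy Appl. \textbf{9} (2007), 257--274; arXiv:math/0609313.

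\bibitem[HoPS]{HoPS}
M. Hovey, J.~H. Palmieri, N.~P. Strickland, \emph{Axiomatic stable homotopy theory}, Mem. Amer. Math. Soc. \textbf{128} (1997), no.~610.

\bibitem[HPS]{HPS}
M. Hrbek, L. Positselski, A. Sl\'avik, \emph{Countably generated flat modules are quite flat}, J. Commut. Algebra \textbf{14} (2022), 37--54; arXiv:1907.00356.

\bibitem[JL]{JL}
C.~U. Jensen, H. Lenzing, \emph{Model Theoretic Algebra}, Gordon and Breach, 1989.

\bibitem[Kap]{Kap}
I. Kaplansky, \emph{The homological dimension of a quotient field}, Nagoya Math. J. \textbf{27} (1966), 139--142.

\bibitem[Lee]{Lee}
S.~B. Lee, \emph{On divisible modules over domains}, Arch. Math. \textbf{53} (1989), 259--262.

\bibitem[Lip]{Lip}
J. Lipman, \emph{Lectures on local cohomology and duality}, in: Local Cohomology and Its Applications, Marcel Dekker, 2002, 39--89.

\bibitem[Mit]{Mit}
B. Mitchell, \emph{Rings with several objects}, Adv. Math. \textbf{8} (1972), 1--161.

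\bibitem[Nee]{Nee}
A. Neeman, \emph{On a theorem of Brown and Adams}, Topology \textbf{36} (1997), 619--645.

\bibitem[SV]{SV}
R.~Y. Sharp, P. V\'amos, \emph{Baire's category theorem and prime avoidance in complete local rings}, Arch. Math. \textbf{44} (1985), 243--248.

\end{thebibliography}

\end{document}
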